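\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\eps}{\varepsilon}

\title{Tight bounds on the number of faces of Minkowski sums\\ of polytopes of prescribed dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_1,\dots,P_r$ be convex polytopes in $\R^d$, where $P_i$ has dimension $d_i$ and $n_i$ vertices. The maximum number of $k$-faces of $P_1+\dots+P_r$ is known when the dimensions $d_i$ are left free. We study it when they are prescribed.

For $k\le(d-r-1)/2$ the maximum is the number of $k$-faces of a product of cyclic polytopes, whatever the $d_i$ are. The case $d_i=d$ is a theorem of Karavelas and Tzanaki. For all remaining $k$, all $r$ and all $d_i\ge2$, we determine the maximum up to a factor $1+O(1/n)$ when the $n_i$ are of the same order $n$. For sums of $n$-gons we determine it exactly. We also show that computing the exact maximum in general is NP-hard, already for polygons of unequal sizes.

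\medskip\noindent
\textit{Key words:} Minkowski sum, convex polytopes, upper bound theorem, projections, neighborly polytopes
\end{abstract}

\section{Introduction}

The Minkowski sum of polytopes $P_1,\dots,P_r\subset\R^d$ consists of all points $v_1+\dots+v_r$ with $v_i\in P_i$. Its summands often have smaller dimension than the ambient space. This happens, for instance, for Newton polytopes of polynomials that each involve only some of the variables. Our question is how many $k$-faces the sum can have if $P_i$ has dimension $d_i$ and $n_i$ vertices.

Gritzmann and Sturmfels \cite{GS} bounded the face numbers in terms of the number of edge directions; their bound is attained by sums of segments. For $d$-dimensional summands, Fukuda and Weibel \cite{FW} considered the \emph{trivial upper bound}, which counts all ways of choosing $k+r$ vertices with at least one from each summand. Karavelas and Tzanaki \cite{KT} proved that neighborly $d$-polytopes attain it for $2\le r\le d-1$ and $k\le(d-r-1)/2$. A related construction is due to Matschke, Pfeifle and Pilaud \cite{MPP}. Sanyal \cite{Sa} showed that the trivial bound fails for $r\ge d$, and Weibel \cite{W} found the maximum number of vertices in that case.

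After the cases of two and three summands \cite{KT2,KKT}, Adiprasito and Sanyal \cite{AS} determined the maximum for all $k$, $r$ and $n_i$. A geometric proof for $r<d$ appears in \cite{KT3}. That theorem leaves the dimensions of the summands free, and for summands of small dimension it can be far from tight. For three $3$-polytopes with $n$ vertices in $\R^8$ it allows order $n^5$ facets, whereas we shall see that the maximum is about $8n^2$.

In this paper we prescribe the dimensions. Let $M_k$, $0\le k\le d-1$, be the maximum number of $k$-faces of a $d$-dimensional sum in which $P_i$ has dimension $d_i\le d$ and $n_i$ vertices. We assume $D:=\sum d_i>d$, since otherwise direct products are optimal. Let $C_i$ be the cyclic $d_i$-polytope with $n_i$ vertices, let $m_i$ be its number of facets, and put
\[
\Phi_k=f_k(C_1\times\dots\times C_r).
\]
Throughout, $a$ stands for $1+x$. We prove the following.

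\begin{enumerate}
\item \emph{Low-dimensional faces} (Theorem~\ref{thm:low}). For all $d_i\ge1$ and $k\le(d-r-1)/2$ we have $M_k=\Phi_k$. For $d_i=d$ this is the main theorem of \cite{KT}.

\item \emph{All other faces} (Theorem~\ref{thm:main}). Fix $d$, $r$ and $d_i\ge2$, and let all $n_i$ be of order $n$. Then $M_k=(1+O(1/n))\Psi_k$ for all remaining $k$. To define $\Psi_k$, put
\[
e_i=\lfloor d_i/2\rfloor,\qquad e=\sum e_i,\qquad E=\sum(2e_i-1),\qquad H=\sum(d_i-1).
\]
Thus $\omega=H-E$ is the number of odd $d_i$. There are three regimes.

\textbf{I: $H\le d-1$.} Let $\delta=d-1-H$. For $k\le H$ put $\Psi_k=\Phi_k$. For $k>H$ put
\begin{equation}\label{eq:I}
\Psi_k=\max_R\ \sum_{T\in\partial R,\ |T|=k-H}\ \prod_{i\notin T}m_i ,
\end{equation}
where $R$ runs over the simplicial $\delta$-polytopes whose vertices are labeled by distinct elements of $[r]$. If all $m_i$ are equal, the Upper Bound Theorem shows that a cyclic polytope with $r$ vertices (a segment if $\delta=1$) attains the maximum.

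\textbf{II: $E\le d-1<H$.} Let $\delta=d-1-E$. For $j\le\delta/2$, let $h_j=h_{\delta-j}$ be the coefficient of $t^j$ in $(1+t)^\omega(1-t)^{\delta-\omega}$. Put
\begin{equation}\label{eq:II}
\sum_k\Psi_kx^k=\Big(\prod_i\frac{n_i^{e_i}}{e_i!}\Big)\,x^{e-r}a^{e}\sum_{j=0}^{\delta}h_jx^ja^{\delta-j}.
\end{equation}

\textbf{III: $E\ge d$.} Let $\rho=\min(r,d-1)$ and $q=\lfloor(d-1+\rho)/2\rfloor$. Put
\begin{equation}\label{eq:III}
\sum_k\Psi_kx^k=\sum_{(j_1,\dots,j_r)}\Big(\prod_i\frac{n_i^{j_i}}{j_i!}\Big)\,x^{q-s}a^{q}(1+2x)^{d-1+s-2q}.
\end{equation}
Here $s$ is the number of nonzero $j_i$, and the sum is over all integers $0\le j_i\le e_i$ with $\sum j_i=q$ and $2q-s\le d-1$.

\item \emph{Polygons} (Theorem~\ref{thm:gon}). For $r$ $n$-gons, $M_k$ is exactly the coefficient of $x^k$ in
\begin{equation}\label{eq:gon}
\Gamma(x)=\sum_{s=0}^{d-1}\binom rs a^s\sum_{j=0}^{d-1-s}b_{s,\min(j,\,d-1-s-j)}\,z^j(1+z)^{d-1-s-j},\qquad z=\frac{x}{n-2},
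\end{equation}
where $\sum_jb_{s,j}t^j=(1-t)^{d-1-2s}\big[(n-1-t)^s-(-1)^d((n-1)t-1)^s\big]$.
\end{enumerate}

For example, for $d=3,4,\dots,8$, the maximum number of facets of a sum of three $3$-polytopes with $n$ vertices is asymptotic to $3n^2$, $n^3$, $2n^3$, $6n^3$, $8n^3$, $8n^2$, respectively. The second result is asymptotic, not exact. Proposition~\ref{prop:np} shows that no efficiently computable exact formula covers all parameters unless $\mathrm P=\mathrm{NP}$.

We treat the sum as a projection of the product of the summands. The new difficulty is that a whole summand can be a factor of a proper face, which destroys the Dehn--Sommerville relations used in \cite{AS,KT3}. Several of our tools have known origins. Splitting the face count over subsets of summands follows \cite{W,AS,KT3}. Lemma~\ref{lem:loss} is a weighted form of an identity for projections of codimension two due to Hinman \cite[Proposition~4.4]{Hi}. Lemma~\ref{lem:upII} adapts Kalai's use of the hard Lefschetz theorem for subcomplexes of polytopes \cite{Ka}. Lemmas~\ref{lem:scale} and~\ref{lem:cyclic} vary the constructions of \cite{KT,MPP}.

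Section~\ref{sec:pre} fixes notation. Section~\ref{sec:ub} proves the upper bounds, and Section~\ref{sec:lb} gives the matching constructions and states the theorems. Section~\ref{sec:disc} discusses what remains. One technical lemma is proved in the Appendix.

\section{Preliminaries}\label{sec:pre}

Faces of polytopes are nonempty, while simplicial complexes contain the empty set. We write $\lin F$ for the direction space of $F$, and $f(Q;x)$ for the sum of $x^{\dim F}$ over the proper faces $F$ of $Q$. A linear functional \emph{exposes} the face on which it is minimal. Inequalities and $O$-estimates for polynomials are coefficientwise. Implied constants depend on $d$, $r$ and a bound on the ratios $n_i/n_j$.

By the Upper Bound Theorem \cite{Mc}, $f_k(P_i)\le f_k(C_i)=O(n^{\min(k+1,e_i)})$ for $k<d_i$. If $P_i$ is simplicial, then also $h_j(P_i)=h_{d_i-j}(P_i)\le\binom{n_i-d_i+j-1}{j}$ for $j\le e_i$. The boundary complex $X$ of a simplicial $\delta$-polytope satisfies $\sum_{Z\in X}x^{|Z|}=\sum_jh_jx^ja^{\delta-j}$.

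Consider at least $\delta+1$ functionals on a $(\delta+1)$-dimensional space, any $\delta+1$ of them independent. Suppose that the cone on which they are all nonnegative is not $\{0\}$. For each nonzero point of this cone, record which functionals vanish there. By polarity, the sets so obtained form the boundary complex of a simplicial $\delta$-polytope. We call it the \emph{zero complex} of the functionals.

\paragraph{Sums as projections.}
Regard $P_i$ as a subset of $\R^{d_i}$ and put $\Pi=P_1\times\dots\times P_r$. The sum is $Q=\pi(\Pi)$ for a linear map $\pi=(\pi_1,\dots,\pi_r):\R^D\to\R^d$. For $S\subseteq[r]$ we write $s=|S|$ and $Q_S=\sum_{i\in S}\pi_i(P_i)$.

A face $F=\prod_{i\in S}F_i$ of $\prod_{i\in S}P_i$ is \emph{preserved} if $\pi$ is injective on it and there is a nonzero functional $p$ on $\R^d$ such that $p\circ\pi_i$ exposes $F_i$ for all $i\in S$. Distinct preserved faces give distinct faces of $Q_S$, with the same dimensions. A preserved face stays preserved under small perturbations of $\pi$, since $p$ can be corrected so as to remain constant on its image.

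Call $\pi$ \emph{generic} if it has maximal rank on $\lin F$ for every face $F$ of $\Pi$. In that case the set $\cF$ of preserved faces of $\Pi$ is closed under taking faces, and it corresponds bijectively to the proper faces of $Q$. Face numbers of $d$-polytopes are lower semicontinuous in the Hausdorff metric \cite{EGK}. So for upper bounds we may assume that the $P_i$ are simplicial and $\pi$ is generic. In particular,
\begin{equation}\label{eq:triv}
M_k\le\Phi_k .
\end{equation}

\paragraph{Splitting over subsets.}
Let $\pi$ be generic. For a face $F$ of $\Pi$ with $k_i=\dim F_i$, put
\[
\varphi_S(F)=\prod_{i\in S}\big(x^{k_i}-(-1)^{k_i}\big)\prod_{i\notin S}(-1)^{k_i},
\qquad \mu_S=\sum_{F\in\cF}\varphi_S(F).
\]
Expanding the products gives
\begin{equation}\label{eq:split}
f(Q;x)=\sum_{S\subseteq[r]}\mu_S .
\end{equation}
Each $\mu_S$ is divisible by $a^s$ and has degree at most $d-1$, so $\mu_S=0$ for $s\ge d$. Finally, Euler's relation for the proper faces containing a given face shows that every function $\varphi$ satisfies
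\begin{equation}\label{eq:euler}
\sum_{F\in\cF}(-1)^{\dim F}\sum_{G\subseteq F}\varphi(G)=(-1)^{d-1}\sum_{G\in\cF}\varphi(G).
\end{equation}

\section{Upper bounds}\label{sec:ub}

In this section the $P_i$ are simplicial and $\pi$ is generic. We treat polygons first and then the three regimes.

\paragraph{Polygons.}
Let $c\in\lin F$ be parallel to no facet of the polytope $F$. A face $G$ of $F$ is a \emph{$c$-face} if the inner normals of all facets of $F$ containing $G$ are positive on $c$. In particular $F$ is a $c$-face of itself. The $c$-faces of a product are the products of $c_i$-faces of the factors.

\begin{lemma}\label{lem:loss}
There is a finite list of pairs $(F,c)$, where $F$ is a face of $\Pi$ with $\dim F>d$ and $c\in\lin F\cap\ker\pi$ is parallel to no facet of $F$, such that every function $\varphi$ satisfies
\[
\sum_{G\in\cF}\varphi(G)=\sum_{G\subseteq\Pi}\varphi(G)-(-1)^{D-d}\varphi(\Pi)-\sum_{(F,c)}\ \sum_{G\text{ a $c$-face of }F}\varphi(G).
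\]
\end{lemma}

\begin{proof}
Extend $\pi$ by generic coordinates to generic maps $\pi^{(m)}:\R^D\to\R^m$, $d\le m\le D$. The map $\pi^{(D)}$ preserves all proper faces. We record the faces lost as $m$ decreases.

If $D-d$ is odd, pass first to $m=D-1$, and let $c$ span the kernel. The faces lost are the proper $c$-faces and $(-c)$-faces of $\Pi$. We list $(\Pi,c)$ and $(\Pi,-c)$. Both pairs count $\Pi$ itself, which explains the sign of $\varphi(\Pi)$.

All other steps go from $m+2$ to $m$. Let $Q'=\pi^{(m+2)}(\Pi)$, and let $K$ be the oriented two-dimensional kernel of the step. A face $G$ of $Q'$ is lost exactly when no nonzero functional in its normal cone vanishes on $K$. That cone then restricts to a pointed cone in the plane $K^*$. By genericity, restriction to $K$ is injective on the normal cone of each ridge. Hence the clockwise boundary ray comes from the inner normal $y_F$ of exactly one facet $F\supseteq G$.

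Define $c\in K\cap\lin F$ by $y(c)=\det(y_F|_K,y|_K)$. A face $G\subseteq F$ is lost and assigned to $F$ exactly when $y(c)>0$ for all $y$ in its normal cone that are not multiples of $y_F$. This says that $G$ is a $c$-face of $F$. We list $(F,c)$ for every facet $F$ of $Q'$, lifted to $\Pi$.
\end{proof}

\begin{lemma}\label{lem:gon}
If all $P_i$ are $n$-gons, then $f(Q;x)\le\Gamma(x)$. Equality holds if, for every nonempty $S$, all faces of $\prod_{i\in S}P_i$ of dimension at most $(d-1-s)/2$ are preserved.
\end{lemma}

\begin{proof}
Fix $S$ with $N=d-1-s\ge0$, and put $\psi=\varphi_S/a^s$ and $\nu=\mu_S/a^s$. A factor $F_i$ with $i\in S$ contributes $0$, $1$ or $x-1$ to $\psi(F)$, according as it is a vertex, an edge or the polygon. Summing these values over the faces of $F_i$ gives $0$, $1$ or $n-1+x$.

Put $x=(n-2)z$, and let $^*$ denote the substitution $z\mapsto-1-z$. Since $n-1+x=-(x-1)^*$, we get $\sum_{G\subseteq F}\psi(G)=(-1)^{s+\dim F}\psi(F)^*$. By \eqref{eq:euler}, $\nu^*=(-1)^N\nu$. As $\deg\nu\le N$, this means
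\[
\nu=\sum_{j=0}^N\ell_jz^j(1+z)^{N-j}\qquad\text{with }\ell_j=\ell_{N-j}.
\]
With $z=t/(1-t)$ we have $\sum\ell_jt^j=(1-t)^N\nu$.

Apply Lemma~\ref{lem:loss} to $\psi$ and multiply by $(1-t)^N$. The first two terms give
\[
(1-t)^N\big[(n-1+x)^s-(-1)^d(x-1)^s\big]=\sum_j b_{s,j}t^j .
\]
The term of a pair $(F,c)$ is a product over $i$. For $i\notin S$ the factor is $1$ if $F_i$ is a vertex and $0$ otherwise. For $i\in S$ it is $0$ for a vertex and $1$ for an edge. For a polygon with $u$ edges among its $c_i$-faces, where $1\le u\le n-1$, it is
\[
u+x-1=\frac{(u-1)+(n-1-u)t}{1-t}.
\]
A nonzero term has $\dim F-s>N$ polygon factors. After multiplication by $(1-t)^N$ it is therefore a power series with nonnegative coefficients. So $\ell_j\le b_{s,j}$ for all $j$, and the symmetry of the $\ell_j$ together with \eqref{eq:split} gives the bound.

Now assume the stated condition, and suppose some pair contributes in a degree $j\le N/2$. Then at most $j$ of its polygons have $u=1$. Every other factor has a vertex among its $c_i$-faces, so $F$ has a $c$-face $G$ with $\dim G\le j$. Let $p\ne0$ expose $G_i$ for all $i\in S$. The other factors of $F$ are points, so $p\circ\pi$ exposes $G$ in $F$. On $\lin F$ it is thus a nonnegative combination of inner normals that are positive on $c$. Since $\pi(c)=0$, it vanishes on $\lin F$. But $\pi(\lin F)=\R^d$, so $p=0$, a contradiction. Hence $\ell_j=b_{s,j}$ for $j\le N/2$.
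\end{proof}

\paragraph{Regimes I and II.}

\begin{lemma}\label{lem:upI}
In regime I, $M_k\le(1+O(1/n))\Psi_k$.
\end{lemma}

\begin{proof}
By \eqref{eq:triv} we may assume $\tau=k-H>0$. For a $k$-face $F\in\cF$, the set $T=\{i:F_i=P_i\}$ has at least $\tau$ elements, and each $T$ accounts for $O(\prod_{i\notin T}m_i)$ faces. Since $\tau\le\delta$, every $\tau$-set is a face of some $R$ in \eqref{eq:I}. So the faces with $|T|>\tau$ number $O(\Psi_k/n)$. If $|T|=\tau$, then $F_i$ is a facet of $P_i$ for all $i\notin T$.

Choose a facet of each $P_i$ independently and uniformly at random, with inner normal $y_i$. The functionals $p$ for which $p\circ\pi_i=\xi_i(p)y_i$ for all $i$ form a space of dimension $\delta+1$. By genericity, any $\delta+1$ of the $\xi_i$ are independent on it. The product of the $P_i$, $i\in T$, and the chosen facets, $i\notin T$, is preserved exactly when $T$ lies in the zero complex of the $\xi_i$. (If their cone is $\{0\}$, no $T$ qualifies.)

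The number of faces with $|T|=\tau$ is therefore the expectation of $\sum_T\prod_{i\notin T}f_{d_i-1}(P_i)$, summed over the $\tau$-sets in this complex. For every choice of facets that sum is at most $\Psi_k$.
\end{proof}

\begin{lemma}\label{lem:upII}
In regime II, $M_k\le\Psi_k+O(n^{e-1})$.
\end{lemma}

\begin{proof}
Only $O(n^{e-1})$ faces have a factor $F_i=P_i$. For every other $F\in\cF$, take the disjoint union of the vertex sets of the $F_i$, and let $\Sigma$ be the simplicial complex generated by these sets. It suffices to bound the number of faces of $\Sigma$ with $l=k+r$ vertices.

The complex $\Sigma$ lies in two spheres. The first is the join $J=\partial P_1*\dots*\partial P_r$. Its face ring is Cohen--Macaulay of dimension $D$, with $h$-polynomial $\prod_i h(P_i;t)$ \cite{St2}. For the second, note that by the Cayley trick \cite{HRS} the faces of $\Sigma$ are simplex faces of the Cayley polytope of the summands, which has dimension $\Delta=d+r-1$. They remain faces when we perturb that polytope to a simplicial polytope $B$. Here $\Delta=2e+\delta$ and $D-\Delta=\omega-\delta>0$.

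Let $\theta_1,\dots,\theta_\Delta$ be generic linear forms, and put $A=\R[\Sigma]/(\theta_1,\dots,\theta_\Delta)$. They form a regular sequence on $\R[J]$, so
\[
\sum_j(\dim A_j)t^j\le\frac{\prod_ih(P_i;t)}{(1-t)^{\omega-\delta}}
\le\Big(\prod_i\frac{n_i^{e_i}}{e_i!}\Big)\frac{t^e(1+t)^\omega}{(1-t)^{\omega-\delta}}+O(n^{e-1})
\]
in degrees up to $\Delta$. The algebra $A$ is also a quotient of $\R[\partial B]/(\theta_1,\dots,\theta_\Delta)$. That ring vanishes above degree $\Delta$, and for $j\le\Delta/2$ a power of a linear form maps its part of degree $j$ onto its part of degree $\Delta-j$ \cite{St1}. Hence $\dim A_{\Delta-j}\le\dim A_j$ for $j\le\Delta/2$.

Finally, let $A'=\R[\Sigma]/(\theta_1,\dots,\theta_{l-1})$. The squarefree monomials of the $l$-element faces are independent in $A'$. Indeed, setting the variables outside one such face to zero maps $A'$ onto a polynomial ring in one variable, and kills all these monomials except the one of that face. A basis of $A$ lifts to generators of $A'$ over $\R[\theta_l,\dots,\theta_\Delta]$. The number of $l$-element faces is thus at most $\sum_j\binom{\Delta-j}{l-j}\dim A_j$, which is the coefficient of $x^l$ in $\sum_j(\dim A_j)x^ja^{\Delta-j}$. Inserting the bounds on $\dim A_j$ gives \eqref{eq:II}.
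\end{proof}

\paragraph{Regime III.}
The next lemma measures the failure of the Dehn--Sommerville relations. It is used for both the upper and the lower bound. Put $\kappa_S=\lfloor(d-1-s)/2\rfloor$, and note that $\kappa_S+s\le q$ for $s\le\rho$.

\begin{lemma}\label{lem:ds}
Let each $P_i$ have $O(n)$ vertices. Let $W$ be the number of pairs $G\subseteq F$ such that $F\in\cF$ and $F_i=P_i$ for some $i$. Then
\[
f(Q;x)=\sum_{1\le s\le\rho}f_{\kappa_S}(Q_S)\,x^{\kappa_S}a^{\kappa_S+s}(1+2x)^{d-1-s-2\kappa_S}+O(n^{q-1}+W),
\]
the sum being over subsets $S\subseteq[r]$.
\end{lemma}

\begin{proof}
Euler's relation gives $\mu_\emptyset=O(1)$. For $1\le s\le\rho$, write $\mu_S=\sum_{j=0}^{d-1-s}\ell_jx^ja^{d-1-j}$, and let $^*$ now denote the substitution $x\mapsto-1-x$.

Summing $x^{\dim G}-(-1)^{\dim G}$ over the faces $G$ of an $m$-simplex gives $a(a^m-1)/x$. Hence
\[
x^s\sum_{G\subseteq F}\varphi_S(G)=(-1)^{\dim F}a^s\varphi_S(F)^*
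\]
whenever all factors of $F$ are simplices. For any other $F$, the two sides differ by at most a constant times the number of faces of $F$. By \eqref{eq:euler}, $a^s\mu_S^*=(-1)^{d-1}x^s\mu_S+O(W)$. This says that $\ell_j=\ell_{d-1-s-j}+O(W)$.

To find the lower half of the $\ell_j$, expand
\[
\mu_S=\sum_{T\subseteq S}(-1)^{s-|T|}\sum_{F\in\cF}\ \prod_{i\in T}x^{k_i}\prod_{i\notin T}(-1)^{k_i}.
\]
In the inner sum, group the terms by $(F_i)_{i\in T}$. The unit functionals exposing such a tuple form an open cell of dimension $d-1-\sum_{i\in T}k_i$, unless the tuple is $(P_i)_{i\in T}$, in which case they form a sphere. This set is partitioned into open cells of dimensions $d-1-\dim F$. By additivity of the Euler characteristic, the signs in a group add up to $1$, except in the last case, where they add up to $0$ or $2$. So the inner sum is $f(Q_T;x)+O(1)$.

Since $f_j(Q_T)=O(n^{j+|T|})$, induction on $j$ gives $\ell_j=f_j(Q_S)+O(n^{j+s-1})$. Thus $\ell_j=O(n^{q-1}+W)$ for all $j$ other than $\kappa_S$ and $d-1-s-\kappa_S$. These one or two middle terms give the displayed summand, because $a+x=1+2x$. Now apply \eqref{eq:split}.
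\end{proof}

\begin{lemma}\label{lem:upIII}
In regime III, $M_k\le\Psi_k+O(n^{q-1})$.
\end{lemma}

\begin{proof}
Replace each summand by a very flat iterated bipyramid of dimension $d$ over it, and move these into generic position. By semicontinuity no face number of $Q$ decreases. The new $P_i$ is simplicial and has $n_i+O(1)$ vertices and $O(n^{e_i})$ faces. Moreover $W=0$.

The new $P_i$ has at most $n_i^{j}/j!+O(n^{j-1})$ faces with $j\le e_i$ vertices, and $O(n^{j-1})$ faces with $j>e_i$ vertices. Hence
\begin{equation}\label{eq:count}
f_{\kappa_S}(Q_S)\le\sum_{\substack{1\le j_i\le e_i\ (i\in S)\\ \sum j_i=\kappa_S+s}}\ \prod_{i\in S}\frac{n_i^{j_i}}{j_i!}+O(n^{q-1}).
\end{equation}
Insert this in Lemma~\ref{lem:ds}. The sets $S$ with $\kappa_S+s=q$ give \eqref{eq:III}, and the others contribute $O(n^{q-1})$.
\end{proof}

\section{Lower bound constructions}\label{sec:lb}

We first outline the constructions. For the exact results we place cyclic polytopes by Hermite interpolation and scale their coordinates by powers of a small parameter. In regimes I and II, the last one or two coordinates of each summand are tied to the vertices of an auxiliary $\delta$-polytope, and the other coordinates stay independent. In regime III we add a few distant vertices to the scaled cyclic polytopes, so as to make the error $W$ of Lemma~\ref{lem:ds} negligible.

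Each construction produces a list of preserved faces. By stability we may make $\pi$ generic afterwards. The summands then have the prescribed dimensions and their sum has dimension $d$.

Regime II needs polytopes that have the low skeleton of a cross-polytope of larger dimension. Centrally symmetric spheres with this property were constructed by Jockusch \cite{Jo} and by Novik and Zheng \cite{NZ}. We need convexity, but no symmetry.

\begin{lemma}\label{lem:cross}
Let $\omega>\delta\ge0$. There are functionals $u_1,u_1',\dots,u_\omega,u_\omega'$ on a $(\delta+1)$-dimensional space $K$, any $\delta+1$ of them independent, whose zero complex $X$ has the following properties. No face contains a pair $\{u_i,u_i'\}$, and every set of at most $\delta/2$ functionals containing no such pair is a face.
\end{lemma}

\begin{proof}[Idea of the proof]
Take polynomials of degree at most $\delta$, and bound the ratio of their values at consecutive integers from above and from below. Both bounds cannot be attained at the same step. Attaining $m$ of them costs only $2m$ roots. The full proof is in the Appendix.
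\end{proof}

The complex $X$ has the same faces of size at most $\delta/2$ as the $\omega$-dimensional cross-polytope. By the Dehn--Sommerville relations, its $h$-vector is therefore the vector $(h_j)$ in \eqref{eq:II}.

\begin{lemma}\label{lem:scale}
Given vectors $\phi_{i,l}\in\R^d$, let $\pi_i^\eps$ send the $l$-th unit vector of $\R^{d_i}$ to $\eps^l\phi_{i,l}$. Let $S\subseteq[r]$, and let $l_i\le d_i$ for $i\in S$. Suppose that:
\begin{enumerate}
\item[(i)] the $\phi_{i,l}$ with $i\in S$ and $l\le l_i$ are independent and are annihilated by a functional $p_0\ne0$, and $c_i=p_0(\phi_{i,l_i+1})>0$ whenever $l_i<d_i$;
\item[(ii)] for $i\in S$, the face $G_i$ of $P_i$ is exposed by a functional $y^i=(y^i_1,\dots,y^i_{l_i},1,0,\dots,0)$, which is arbitrary if $l_i=d_i$, and the first $l_i$ coordinates are injective on $G_i$.
\end{enumerate}
Then $\prod_{i\in S}G_i$ is preserved by $\pi^\eps$ for all small $\eps>0$, through a functional that tends to $p_0$.
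\end{lemma}

\begin{proof}
Choose functionals $\phi_{i,l}^*$ dual to the independent vectors in (i). For a vector $z=(z_{i,l})$ put $p=p_0+\sum\eps^{l_i+1-l}z_{i,l}\phi^*_{i,l}$. Then
\[
\eps^{-l_i-1}\,p\circ\pi_i^\eps=(z_{i,1},\dots,z_{i,l_i},c_i,0,\dots,0)+O(\eps),
\]
and the right side is affine in $z$. At $\eps=0$, a suitable $z^0$ gives a positive multiple of $y^i$ for each $i$. By (ii), the map sending $z$ to the restrictions of these functionals to the spaces $\lin G_i$ is onto at $\eps=0$. It remains onto for small $\eps$, so $\pi^\eps$ is injective on $\prod G_i$. There is also a $z$ near $z^0$ for which all the restrictions vanish, and the resulting functionals expose the $G_i$.
\end{proof}

From now on, cyclic polytopes have their vertices on the moment curve. Functionals on $\R^{d_i}$ are then polynomials of degree at most $d_i$, modulo constants.

\begin{lemma}\label{lem:cyclic}
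For $P_i=C_i$ there is a generic $\pi$ that preserves, for every nonempty $S$, all faces of $\prod_{i\in S}C_i$ of dimension at most $(d-1-s)/2$.
\end{lemma}

\begin{proof}
Identify the functionals on $\R^d$ with the polynomials $p(\tau)$ of degree less than $d$. Define the vectors $\phi_{i,l}$ by
\begin{equation}\label{eq:jets}
p(\phi_{i,1})=p(-i),\qquad p(\phi_{i,l})=p^{(l-2)}(i)\quad(l\ge2).
\end{equation}
Given faces $G_i$ of dimensions $k_i$ with $\sum_{i\in S}(2k_i+1)\le d-1$, put $l_i=\min(2k_i+1,d_i)$ and
\begin{equation}\label{eq:p0}
p_0=\prod_{i\in S}(\tau+i)(\tau-i)^{2k_i}.
\end{equation}
Condition (i) of Lemma~\ref{lem:scale} holds by Hermite interpolation. If $l_i<d_i$, then $G_i$ is exposed by the monic polynomial with double roots at the parameters of its $k_i+1$ vertices. This gives (ii). There are finitely many faces, so one $\eps$ serves for all of them.
\end{proof}

\begin{lemma}\label{lem:lowI}
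In regime I, $M_k\ge(1-O(1/n))\Psi_k$.
\end{lemma}

\begin{proof}
Let $P_i$ be a projective image of $C_i$ in Schlegel position: all inner facet normals but one have positive last coordinate. Call the proper faces other than the exceptional facet \emph{good}. Each good face is exposed by a functional with positive last coordinate, and projects injectively to the first $d_i-1$ coordinates.

Let $R$ be as in \eqref{eq:I}, placed in an affine hyperplane of $\R^{\delta+1}$ that misses the origin. Let $v_i$ be its vertex with label $i$, or a relative interior point if that label is unused. Write $\R^d=\R^H\oplus\R^{\delta+1}$. Let $\pi$ map the first $d_i-1$ coordinates of each factor identically to their own block of $\R^H$, and map the last unit vector of $\R^{d_i}$ to $v_i$.

For $T\in\partial R$, choose a functional on $\R^{\delta+1}$ that vanishes at $v_i$ for $i\in T$ and is positive at the other $v_i$. Its extension to $\R^H$ is free, and the $v_i$ with $i\in T$ are independent. So every product of the $P_i$, $i\in T$, with good faces of the other summands is preserved.

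For $k>H$ this gives at least $\sum_T\prod_{i\notin T}(m_i-1)$ faces of dimension $k$. For $k\le H$ take $T=\emptyset$. Then $\Phi_k$ has order $n^{\min(k+r,e)}$, and only $O(n^{\min(k+r,e)-1})$ of the $k$-faces of $\Pi$ have a factor that is not good.
\end{proof}

\begin{lemma}\label{lem:lowII}
In regime II, $M_k\ge\Psi_k-O(n^{e-1})$.
\end{lemma}

\begin{proof}
Take $K$ and $X$ from Lemma~\ref{lem:cross}, and number the summands so that $d_1,\dots,d_\omega$ are odd. Let $P_i$ be cyclic, with parameters $-L,1,2,\dots,n_i-2,L$ for $i\le\omega$ and $1,2,\dots,n_i$ for $i>\omega$. Here $L$ is large.

Identify the functionals on $\R^d$ with the pairs $(p,z)\in K\oplus\R^E$, and define the polynomial $(p,z)\circ\pi_i$ as follows.
\begin{itemize}
\item Its coefficients of degrees $1,\dots,2e_i-1$ form the $i$-th block of $z$.
\item For $i>\omega$, its coefficient of degree $2e_i$ is $u_1(p)+u_1'(p)$.
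\item For $i\le\omega$, its coefficients $\alpha,\beta$ of degrees $2e_i+1$ and $2e_i$ satisfy $\beta+L\alpha=u_i(p)$ and $\beta-L\alpha=u_i'(p)$.
\end{itemize}

Let $G_i\subseteq[n_i-2]$ consist of exactly $e_i$ maximal runs of consecutive integers, each of length $1$ or $2$. Summed over all such sets,
\[
\sum x^{|G_i|-1}=\frac{n_i^{e_i}}{e_i!}\,x^{e_i-1}a^{e_i}+O(n^{e_i-1}).
\]
Let $w_i$ be the monic polynomial of degree $2e_i$ with a double root at each run of length $1$ and simple roots at each run of length $2$. It is positive at all other vertex parameters.

For each $p$ there is a unique $z$ that makes $(p,z)\circ\pi_i$ equal to $w_i\lambda_i$, modulo constants, for all $i$. Here $\lambda_i=u_1(p)+u_1'(p)$ for $i>\omega$, and $\lambda_i$ is a polynomial of degree at most one for $i\le\omega$. If $\gamma_i$ is the coefficient of degree $2e_i-1$ in $w_i$, then $\lambda_i(\pm L)=\beta\pm L\alpha-\gamma_i\alpha$. As $L\to\infty$, the functionals $p\mapsto\lambda_i(L)$ and $p\mapsto\lambda_i(-L)$ therefore tend to $u_i$ and $u_i'$. For large $L$ and every choice of the $G_i$, their zero complex is still $X$, and $u_1+u_1'$ is positive at the nonzero points of their cone.

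Given $Z\in X$, choose $p$ in this cone with zero set $Z$. As $Z$ contains no pair, each $\lambda_i$ is positive between $-L$ and $L$. So $w_i\lambda_i$ exposes the simplex on $G_i$, enlarged by the vertex $L$ if $u_i\in Z$ and by $-L$ if $u_i'\in Z$.

The map $\pi$ is injective on the product of these simplices. Indeed, varying $z$ produces arbitrary values on each $G_i$, modulo constants. Varying $p$ within the family $(w_i\lambda_i)_i$ keeps the values on the $G_i$ zero and produces arbitrary values at the $|Z|$ added vertices. So the product is preserved. Summing over the $G_i$ and over $Z$ gives \eqref{eq:II}.
\end{proof}

\begin{lemma}\label{lem:lowIII}
In regime III, $M_k\ge\Psi_k-O(n^{q-1})$.
\end{lemma}

\begin{proof}
Start with cyclic $d_i$-polytopes with $n_i-d_i$ vertices. Use \eqref{eq:jets} for $l<d_i$, but give all summands the same last vector, defined by $p(\phi_{i,d_i})=p(r+1)$.

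For $i\in S$, let $G_i$ be any set of $k_i+1\le e_i$ vertices, where $\sum_{i\in S}(2k_i+1)\le d-1$. Lemma~\ref{lem:scale} applies with $l_i=2k_i+1<d_i$ and with $p_0$ from \eqref{eq:p0}, because $p_0(r+1)>0$. Fix $\eps$ so that all these products are preserved through polynomials with $p(r+1)>0$.

Now add $d_i$ points in general position to the $i$-th polytope. Choose them so that their projections to the first $d_i-1$ coordinates span a simplex containing the projection of the old polytope in its interior. Make their last coordinates so large that the finitely many functionals just chosen expose the same faces as before. The resulting $P_i$ is simplicial and has $n_i$ vertices, since each old vertex is among the exposed faces. After a small generic perturbation of $\pi^\eps$, relation \eqref{eq:count} holds with equality. By Lemma~\ref{lem:ds}, it remains to show that $W=O(n^{q-1})$.

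By compactness, if the perturbation is small enough, every $F\in\cF$ lies in a face $F^0$ of $\Pi$ exposed by $p\circ\pi^\eps$ for some $p\ne0$. Suppose $F$ has a factor $P_i$. Then $J=\{j:p\circ\pi_j^\eps=0\}$ is nonempty, so $p(r+1)=0$. For $j\notin J$ the functional $p\circ\pi^\eps_j$ is nonzero and has last coordinate $0$, so $F_j^0$ uses only new vertices. There are thus $O(1)$ choices for $F^0$, and each contains $O(\prod_{j\in J}n^{e_j})$ pairs $G\subseteq F$.

The polynomial $p$ has at least $1+\sum_{j\in J}(d_j-1)$ roots, counted with multiplicity. Hence $\sum_{j\in J}(d_j-1)\le d-2$. It follows that $|J|\le d-2$, and that $J\ne[r]$ because $H\ge d$. So $|J|\le\rho-1$, and $2\sum_{j\in J}e_j\le d-2+|J|\le d-3+\rho$. This gives $\sum_{j\in J}e_j\le q-1$.
\end{proof}

We can now state our results. The first follows from \eqref{eq:triv} and Lemma~\ref{lem:cyclic}.

\begin{theorem}\label{thm:low}
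Let $1\le d_i\le d<\sum d_i$. Then $M_k=f_k(C_1\times\dots\times C_r)$ for all $0\le k\le(d-r-1)/2$. One family of cyclic polytopes attains all these values.
\end{theorem}

\begin{theorem}\label{thm:main}
Fix $d$, $r$ and dimensions $2\le d_i\le d$ with $\sum d_i>d$. Let $n_1,\dots,n_r$ all be of order $n$. For every $k$ with $0\le k\le d-1$ and $k>(d-r-1)/2$,
\[
M_k=(1+O(1/n))\,\Psi_k ,
\]
where $\Psi_k$ is defined in regimes I, II and III of the Introduction.
\end{theorem}

\begin{proof}
Regime I is Lemmas~\ref{lem:upI} and~\ref{lem:lowI}.

In regime II we have $k>(E-r)/2=e-r$, so $\Psi_k$ has order $n^e$. Apply Lemmas~\ref{lem:upII} and~\ref{lem:lowII}.

In regime III the sum \eqref{eq:III} has a term with $s=\rho$. For $r\ge d-1$ take $d-1$ of the $j_i$ equal to $1$, and for $r<d-1$ use $r\le q\le e$. Since $k\ge q-\rho$, this term shows that $\Psi_k$ has order $n^q$. Apply Lemmas~\ref{lem:upIII} and~\ref{lem:lowIII}.
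\end{proof}

The last result follows from Lemmas~\ref{lem:gon} and~\ref{lem:cyclic}.

\begin{theorem}\label{thm:gon}
Let $n\ge3$ and $2\le d<2r$. For $r$ $n$-gons in $\R^d$ we have $\sum_{k=0}^{d-1}M_kx^k=\Gamma(x)$, with $\Gamma$ as in \eqref{eq:gon}. One family attains the maximum for all $k$.
\end{theorem}

\section{Discussion}\label{sec:disc}

We have determined $M_k$ exactly for small $k$ and for polygons of equal size, and asymptotically for all dimensions $d_i\ge2$. One would like an exact formula for all parameters, like the one in \cite{AS}. There is an obstruction.

\begin{proposition}\label{prop:np}
Given $n_1,\dots,n_r$ in binary, it is NP-hard to compute the maximum number of facets of a sum of polygons with $n_1,\dots,n_r$ vertices in $\R^{2r-1}$.
\end{proposition}

\begin{proof}
We may take $\pi$ generic. Let $c$ span its kernel. Suppose $\alpha_i$ inner edge normals of $P_i$ are positive on $c_i$, and $\beta_i=n_i-\alpha_i$ are negative. Every choice of $1\le\alpha_i\le n_i-1$ occurs.

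The facets of $Q$ correspond to the ridges of $\Pi$ whose two facets have opposite signs on $c$. Such a ridge comes either from edges of two different polygons or from one of two vertices of a single polygon. Their number is
\[
\Big(\sum\alpha_i\Big)\Big(\sum\beta_i\Big)-\sum\alpha_i\beta_i+2r\ \le\ \frac14\Big(\sum n_i\Big)^2-\sum(n_i-1)+2r .
\]
Equality requires $\alpha_i\in\{1,n_i-1\}$ for all $i$, and $\sum\alpha_i=\sum\beta_i$. This is possible exactly when the numbers $n_i-2$ can be split into two parts of equal sum. That is the NP-complete problem \textsc{Partition} \cite{Kp}.
\end{proof}

The same example explains why a maximum appears in \eqref{eq:I}. There the leading term is the largest value of $(\sum_{i\in A}n_i)(\sum_{i\notin A}n_i)$ over subsets $A\subseteq[r]$.

In Proposition~\ref{prop:np} the numbers $d$ and $r$ grow, so exact formulas may still exist for fixed $d$ and $r$, or for summands of equal dimension and size. Theorem~\ref{thm:gon} is of the latter kind, and the next case is that of $3$-polytopes. We have also not treated the asymptotics when some summands are segments, or when the $n_i$ have different orders of growth.

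\begin{thebibliography}{99}
\bibitem{AS} K.~Adiprasito and R.~Sanyal. Relative Stanley--Reisner theory and Upper Bound Theorems for Minkowski sums. \emph{Publ. Math. IH\'ES}, 124:99--163, 2016.
\bibitem{EGK} H.~G. Eggleston, B.~Gr\"unbaum, and V.~Klee. Some semicontinuity theorems for convex polytopes and cell-complexes. \emph{Comment. Math. Helv.}, 39:165--188, 1964.
\bibitem{FW} K.~Fukuda and C.~Weibel. $f$-vectors of Minkowski additions of convex polytopes. \emph{Discrete Comput. Geom.}, 37:503--516, 2007.
\bibitem{GS} P.~Gritzmann and B.~Sturmfels. Minkowski addition of polytopes: computational complexity and applications to Gr\"obner bases. \emph{SIAM J. Discrete Math.}, 6:246--269, 1993.
\bibitem{Hi} J.~Hinman. Lower bounds on face numbers of polytopes with $m$ facets. arXiv:2401.15361.
\bibitem{HRS} B.~Huber, J.~Rambau, and F.~Santos. The Cayley trick, lifting subdivisions and the Bohne--Dress theorem on zonotopal tilings. \emph{J. Eur. Math. Soc.}, 2:179--198, 2000.
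\bibitem{Jo} W.~Jockusch. An infinite family of nearly neighborly centrally symmetric 3-spheres. \emph{J. Combin. Theory Ser. A}, 72:318--321, 1995.
\bibitem{Ka} G.~Kalai. The diameter of graphs of convex polytopes and $f$-vector theory. In \emph{Applied Geometry and Discrete Mathematics}, pages 387--411. AMS, 1991.
\bibitem{KKT} M.~I. Karavelas, C.~Konaxis, and E.~Tzanaki. The maximum number of faces of the Minkowski sum of three convex polytopes. arXiv:1211.6089.
\bibitem{KT2} M.~I. Karavelas and E.~Tzanaki. The maximum number of faces of the Minkowski sum of two convex polytopes. arXiv:1106.6254.
\bibitem{KT} M.~I. Karavelas and E.~Tzanaki. Tight lower bounds on the number of faces of the Minkowski sum of convex polytopes via the Cayley trick. arXiv:1112.1535.
\bibitem{KT3} M.~I. Karavelas and E.~Tzanaki. A geometric approach for the upper bound theorem for Minkowski sums of convex polytopes. arXiv:1502.02265.
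\bibitem{Kp} R.~M. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, pages 85--103. Plenum, 1972.
\bibitem{MPP} B.~Matschke, J.~Pfeifle, and V.~Pilaud. Prodsimplicial-neighborly polytopes. \emph{Discrete Comput. Geom.}, 46:100--131, 2011.
\bibitem{Mc} P.~McMullen. The maximum numbers of faces of a convex polytope. \emph{Mathematika}, 17:179--184, 1970.
\bibitem{NZ} I.~Novik and H.~Zheng. Highly neighborly centrally symmetric spheres. \emph{Adv. Math.}, 370:107238, 2020.
\bibitem{Sa} R.~Sanyal. Topological obstructions for vertex numbers of Minkowski sums. \emph{J. Combin. Theory Ser. A}, 116:168--179, 2009.
\bibitem{St1} R.~P. Stanley. The number of faces of a simplicial convex polytope. \emph{Adv. Math.}, 35:236--238, 1980.
\bibitem{St2} R.~P. Stanley. \emph{Combinatorics and Commutative Algebra}. Birkh\"auser, 2nd edition, 1996.
\bibitem{W} C.~Weibel. Maximal $f$-vectors of Minkowski sums of large numbers of polytopes. \emph{Discrete Comput. Geom.}, 47:519--537, 2012.
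\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:cross}}

Let $K$ be the space of real polynomials of degree at most $\delta$. Put $N=\delta+2$, let $0<\lambda<1$, and define
\[
u_i(p)=p(i)-\lambda^Np(i-1),\qquad u_i'(p)=p(i-1)-\lambda^{N+1}p(i),\qquad 1\le i\le\omega .
\]
Let $C$ be the cone on which all these functionals are nonnegative. It contains the constant $1$ in its interior.

If $p\in C$, then $p(i)\ge\lambda^{2N+1}p(i)$ for $0\le i\le\omega$, so $p$ is nonnegative at these points. If $p$ vanishes at one of them, it vanishes at all of them, and then $p=0$ because $\omega>\delta$. Now $u_i(p)=u_i'(p)=0$ forces $p(i)=0$. So no pair vanishes at a nonzero point of $C$. By compactness, this persists under small perturbations of the functionals.

Let $Y$ be a set of $m\le\delta/2$ functionals containing no pair. We show that, for small $\lambda$, the set $Y$ is independent and is the zero set of a point of $C$. This property also persists, so a small perturbation into general position then completes the proof.

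\paragraph{Orders of magnitude.}
Call the step from $i-1$ to $i$, for $i\in\Z$, \emph{up} if $u_i\in Y$, \emph{down} if $u_i'\in Y$, and \emph{neutral} otherwise. Define $f,g:\Z\to\Z_{\ge0}$, with $f=0$ far to the left and $g=0$ far to the right, by the following rules.
\[
\begin{array}{l|l|l}
\text{step }i & f(i) & g(i-1)\\ \hline
\text{up} & f(i-1)+N & g(i)\\
\text{down} & f(i-1) & g(i)+N+1\\
\text{neutral} & \max(0,\,f(i-1)-N) & \max(0,\,g(i)-N+1)
\end{array}
\]
Put $v=f+g$. The increment $v(i)-v(i-1)$ is $N$ at an up step and $-N-1$ at a down step. At a neutral step it lies in $[-N,N-1]$.

Call a maximal set of integers connected by non-neutral steps a \emph{block}. A block contains at most one zero of $v$. Indeed, an up step between two zeros would make $f$ positive at the right one, and a down step would make $g$ positive at the left one.

\paragraph{The support of $v$.}
Let $J$ be a maximal interval of integers on which $v>0$. Consider the $|J|+1$ steps with an endpoint in $J$, and let $m^+$ of them be up and $m^-$ down. Both $f$ and $g$ vanish at the two integers adjacent to $J$.

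Since $f$ is always a multiple of $N$, exactly $m^+$ of the neutral steps $i$ have $f(i-1)>0$. Every other neutral step, except possibly the leftmost step, has $g(i-1)>0$, and so raises $g$ by exactly $N-1$. There are at most $m^-(N+1)/(N-1)<m^-+1$ such steps, because $2m^-<N-1$. So at most $m^++m^-+1$ steps are neutral, and
\[
|J|\le2(m^++m^-).
\]

Give $p_0$ a simple root at each point of each such $J$, and one more at $\max J+\frac12$ when $|J|$ is odd. Take $p_0$ monic. Different intervals involve disjoint sets of steps, so $\deg p_0\le2m\le\delta$. On the integers, $p_0$ vanishes on the support of $v$ and is positive elsewhere.

\paragraph{The polynomial.}
For each $z$ in the support of $v$, impose one linear condition on $p\in K$. If the block of $z$ contains a zero $z_0$ of $v$, require $p(z)=\lambda^{v(z)}p(z_0)$. Otherwise require $p(z)=\lambda^{v(z)}$.

At $\lambda=0$ these are at most $\delta$ independent interpolation conditions, and $p_0$ satisfies them. For small $\lambda$ they remain independent and have a solution $p_\lambda$ that tends to $p_0$. For $0\le z\le\omega$, the ratio $p_\lambda(z)/\lambda^{v(z)}$ then tends to a positive limit, and this ratio is constant on each block.

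Consequently every functional in $Y$ vanishes at $p_\lambda$, and its partner is positive there. At a neutral step the increment of $v$ lies strictly between $-N-1$ and $N$, so both $u_i$ and $u_i'$ are positive at $p_\lambda$ for small $\lambda$. Thus $p_\lambda\in C$ has zero set exactly $Y$.

Finally, the members of $Y$ that belong to one block are independent linear combinations of the linear parts of the conditions imposed on that block. Hence $Y$ is independent. \qed

\end{document}
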